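\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\SPR}{\mathrm{SPR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cY}{\mathcal{Y}}

\title{Non-Redundancy Exponents Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textbf{non-redundancy} $\NRD(R,n)$ of a predicate $R$ is the largest number of $R$-constraints on $n$ variables such that no constraint is implied by the others. This quantity governs the size of optimal sparsifiers for constraint satisfaction problems, and a central problem in the area is to determine its growth rate for every $R$. This has been done for several classes of predicates, and every rational $\kappa\ge 1$ is known to occur as an exponent of $\NRD(R,n)$.

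In this paper, we show that no effective classification exists. It is undecidable whether $\NRD(R,n)=n^{k+o(1)}$ for a given predicate $R$ and integer $k$, even if $R$ is a Boolean Horn predicate. Over arbitrary finite domains, the problem is undecidable for each fixed rational exponent $\kappa>1$. We deduce these results from a theorem of Yashfe by showing that non-redundancy exponents detect whether an integer polymatroid is a limit of entropy functions.
\end{abstract}

\section{Introduction}

Given a finite set $D$, a \textbf{predicate} of arity $r$ over the domain $D$ is a set $R\sub D^r$. An \textbf{instance} on $n$ variables is a set $E\sub [n]^r$, whose elements are called \textbf{constraints}. An assignment $\sigma:[n]\to D$ \textbf{satisfies} a constraint $e$ if $\sigma(e):=(\sigma(e_1),\ldots,\sigma(e_r))$ lies in $R$. We say that $E$ is \textbf{non-redundant} for $R$ if for each $e\in E$ some assignment $\sigma_e$ violates $e$ and satisfies all other constraints of $E$. We call $\sigma_e$ a \textbf{witness} for $e$. The \textbf{non-redundancy} $\NRD(R,n)$ is the maximum size of a non-redundant instance on $n$ variables. For example, if $R$ is the equality relation on $\{0,1\}$, then the non-redundant instances are the forests and $\NRD(R,n)=n-1$.

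This Tur\'an-type function was introduced by Bessiere, Carbonnel, and Katsirelos~\cite{BCK}. Much of the interest in it comes from the problem, raised by Kogan and Krauthgamer~\cite{KK}, of determining how well each constraint satisfaction problem can be sparsified. An $\eps$-\textbf{sparsifier} of $E$ is a weighted subset of $E$ such that, under every assignment, the total weight of its satisfied constraints is within a factor $1\pm\eps$ of the number of satisfied constraints of $E$. Let $\SPR(R,n,\eps)$ be the least $N$ such that every instance on $n$ variables has an $\eps$-sparsifier with at most $N$ constraints. Brakensiek and Guruswami proved that this is essentially the non-redundancy of the complement $\overline{R}:=D^r\sm R$.

\begin{theorem}[\cite{BG}]\label{thm:BG}
For every fixed predicate $\emptyset\ne R\subsetneq D^r$ and fixed $\eps\in(0,1)$, we have
\[
\NRD(\overline R,n)\le \SPR(R,n,\eps)\le \NRD(\overline R,n)\cdot(\log n)^{O(1)}.
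\]
\end{theorem}

What remains is to determine $\NRD(R,n)$, and we will be concerned with the coarsest version of this task.

\begin{definition}
We say that a predicate $R$ has \textbf{exponent} $\kappa$ if $\NRD(R,n)=n^{\kappa+o(1)}$.
\end{definition}

For several classes of predicates the exponent can be found by a finite test. This follows for arity two from work of Filtser and Krauthgamer~\cite{FK} and of Butti and \v{Z}ivn\'y~\cite{BZ}, and for Boolean predicates of arity three from work of Chen, Jansen, and Pieterse~\cite{CJP} and of Khanna, Putterman, and Sudan~\cite{KPS}. For every domain and every arity $r$, Carbonnel~\cite{Car} characterized the predicates with the largest possible exponent $r$. The exponents in all of these results are integers. Brakensiek and Guruswami~\cite{BG} showed that this is not a general phenomenon, and Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om went on to prove the following.

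\begin{theorem}[\cite{BGJLW}]\label{thm:rational}
For every rational $\kappa\ge 1$ there is a predicate $R$ with $\NRD(R,n)=\Theta(n^\kappa)$.
\end{theorem}

Thus a full classification would have infinitely many cases. One could still hope for a criterion, such as a linear program or an algebraic condition on $R$, which tells us which case a given predicate falls into. The weakest form of this hope is the following.

\begin{question}\label{q:main}
Is there an algorithm which decides whether a given predicate has a given rational exponent? Is there one for Boolean predicates?
\end{question}

\section{Main Results}

In this paper we answer both parts of Question~\ref{q:main} in the negative.

\subsection{Undecidable Exponents}

A Boolean predicate is \textbf{Horn} if it is the set of solutions to a conjunction of clauses that each have at most one positive literal. Although satisfiability is easy for these predicates, their exponents cannot be determined.

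\begin{theorem}\label{thm:Horn}
There is no algorithm which, given a Boolean Horn predicate $R$ and an integer $k$, decides whether $R$ has exponent $k$. This holds even under the promise that either $R$ has exponent $k$ or $\NRD(R,n)=O(n^{k-c})$ for some $c=c(R)>0$.
\end{theorem}

If we allow larger domains, then the exponent can be fixed in advance to be any value from Theorem~\ref{thm:rational} other than $1$.

\begin{theorem}\label{thm:fixed}
Let $\kappa>1$ be rational. There is no algorithm which, given a predicate $R$, decides whether $R$ has exponent $\kappa$. This holds even under the promise that either $R$ has exponent $\kappa$ or $\NRD(R,n)=O(n^{\kappa-c})$ for some $c=c(R)>0$.
\end{theorem}

Taking complements and applying Theorem~\ref{thm:BG} immediately gives the same conclusions for sparsification.

\begin{corollary}
Fix $\eps\in(0,1)$. It is undecidable whether $\SPR(R,n,\eps)=n^{k+o(1)}$ for a given Boolean predicate $R$ and integer $k$. For each fixed rational $\kappa>1$, it is undecidable whether $\SPR(R,n,\eps)=n^{\kappa+o(1)}$ for a given predicate $R$.
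\end{corollary}

\subsection{Exponents and Entropy}

A function $h:2^{[m]}\to\mathbb{R}$ is \textbf{entropic} if there are random variables $X_1,\ldots,X_m$ on a finite probability space such that, for all $T\sub[m]$, the Shannon entropy of $X_T:=(X_i)_{i\in T}$ is $h(T)$ bits. It is \textbf{almost entropic} if it is a limit of entropic functions. Every almost entropic function is a \textbf{polymatroid}, meaning that it is monotone, submodular, and zero on $\emptyset$. We call an integer-valued polymatroid \textbf{loopless} if $m\ge1$ and $h(\{i\})\ge 1$ for all $i$. Our main technical result is the following.

\begin{theorem}\label{thm:reduction}
Let $h$ be a loopless integer-valued polymatroid on $[m]$, and let $k>s\ge1$ be integers with $k\ge 4+\sum_{i=1}^m h(\{i\})$. From $h,k,s$ one can compute a predicate $R$ over the domain $\{0,1\}^s$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
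\item If $h$ is almost entropic, then $R$ has exponent $k/s$.
\item If $h$ is not almost entropic, then $\NRD(R,n)=O(n^{k/s-c})$ for some $c>0$.
\item If $s=1$, then $R$ is Horn.
\end{enumerate}
\end{theorem}

The undecidability itself comes from a theorem of Yashfe~\cite{Yas} on almost entropic functions, which we use as a black box. The closest precedent for Theorem~\ref{thm:reduction} that we know of is the work of Gogacz and Toru\'nczyk~\cite{GT}, who used entropy to characterize the size of a database query under functional dependencies. In their setting the dependencies are part of the problem. A predicate cannot impose them directly, since splitting a variable into several copies preserves non-redundancy. Our main task is to show that a predicate can nevertheless force them to hold approximately in instances of nearly maximum size.

\subsection{Organization}

We collect the facts that we need about entropy in Section~\ref{sec:prelim}. We construct and analyze a Boolean predicate in Section~\ref{sec:Boolean}, and in Section~\ref{sec:rational} we rescale it and prove our main results. We end with some open problems in Section~\ref{sec:conclusion}.

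\section{Preliminaries}\label{sec:prelim}

All of our random variables take finitely many values. We write $H(X)$ and $H(X\mid Y)$ for entropy and conditional entropy, and we specify the base of the logarithm when it matters. We freely use the chain rule, subadditivity, and the fact that applying a function does not increase entropy. We also need the following three results.

\begin{theorem}[\cite{Yas}]\label{thm:Yashfe}
There is no algorithm which, given $m$ and a function $h:2^{[m]}\to\mathbb{Z}_{\ge0}$, decides whether $h$ is almost entropic.
\end{theorem}

\begin{theorem}[\cite{ZY}]\label{thm:cone}
The almost entropic functions on $2^{[m]}$ form a closed convex cone.
\end{theorem}

\begin{lemma}[Han's inequality~\cite{Han}]\label{lem:Han}
Let $(X_p)_{p\in K}$ be random variables with $|K|\ge s\ge 1$. If $H(X_U)\le s$ for every $U\sub K$ of size $s$, then $H(X_K)\le |K|$.
\end{lemma}

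Given $h:2^{[m]}\to\mathbb{R}$, we define
\[
d(h):=\inf_g\ \max_{T\sub[m]}|h(T)-g(T)|,
\]
where $g$ ranges over the almost entropic functions. Thus $d(h)=0$ if and only if $h$ is almost entropic. We will bound $d(h)$ using the following.

\begin{observation}\label{obs:conditional}
For any random variables $X_0,X_1,\ldots,X_m$ and any base greater than $1$, the function $T\mapsto H(X_T\mid X_0)$ on $2^{[m]}$ is almost entropic.
\end{observation}

Indeed, this function is a non-negative linear combination of the entropic functions obtained by conditioning on each value of $X_0$, so Theorem~\ref{thm:cone} applies.

In the other direction, we turn entropies into cardinalities by the method of types, as in work of Chan and Yeung~\cite{CY}. For a set $\cY$ of $m$-tuples, let $\cY_T$ denote its projection onto the coordinates in $T$.

\begin{lemma}\label{lem:types}
Let $h$ be almost entropic and let $\theta>0$. There is an integer $q_0\ge2$ such that for every sufficiently large power $q$ of $q_0$, there is a finite set $\cY$ of $m$-tuples with the following properties for all $\emptyset\ne T'\sub T\sub[m]$.
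\begin{enumerate}[label=(\roman*)]
\item We have $q^{h(T)-\theta}\le|\cY_T|\le q^{h(T)+\theta}$.
\item Each element of $\cY_{T'}$ extends to at most $q^{h(T)-h(T')+2\theta}$ elements of $\cY_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X_1,\ldots,X_m$ with $|H(X_T)-h(T)|<\theta$ for all $T$, where entropy is measured in bits. By continuity we may assume that all probabilities are rational, say with common denominator $N_0$. Put $q_0:=2^{N_0}$, and let $q=2^N$ with $N$ a multiple of $N_0$. Let $\cY$ be the set of $m\times N$ arrays in which each possible column $x$ occurs exactly $N\Pr[(X_1,\ldots,X_m)=x]$ times. We view an array as the $m$-tuple of its rows.

The group of column permutations acts transitively on $\cY$, and hence on each $\cY_T$. It follows that $|\cY_T|$ is a multinomial coefficient, which is $2^{NH(X_T)-O(\log N)}$ by Stirling's formula. This gives (i) for large $N$. Since the action commutes with projections, all fibers of $\cY_T\to\cY_{T'}$ have size $|\cY_T|/|\cY_{T'}|$, and (ii) follows.
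\end{proof}

It will be convenient to index the coordinates of a predicate by an arbitrary finite set, whose elements we call \textbf{positions}. If $x$ is a tuple and $U$ is a set of positions, then $x_U$ denotes the restriction of $x$ to $U$. We write $\one$ for an all-ones tuple of any length.

\section{Horn Predicates}\label{sec:Boolean}

From now on we fix $h$ and $k$ as in Theorem~\ref{thm:reduction}. The letter $T$ will always denote a non-empty subset of $[m]$, and we write $T^+:=T\cup\{0\}$. Let $a_0:=1$ and $a_i:=h(\{i\})$ for $i\in[m]$.

\textbf{Proof Intuition.} Think of a constraint as a description of some data $x_0,x_1,\ldots,x_m$ together with some padding, where each position holds one unit of information. Here $x_1,\ldots,x_m$ should have joint entropies $h$, while $x_0$ is one extra independent unit which ensures that none of the blocks below is empty. For each $T$ and $i\in T^+$, we describe $x_{T^+}$ using exactly $h(T)+1$ positions, by first writing down $x_i$ and then the rest. The predicate says that if one of these descriptions is assigned all ones, then so are the others. This makes a single random variable $V_T$ a function of every description of $x_{T^+}$. In a very large instance, $V_T$ has almost as much entropy as a description can hold. It therefore nearly determines each description, and in particular each $x_i$ with $i\in T^+$.

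\textbf{Formal Details.} Let $\Pi_0$ be the disjoint union of the following blocks of positions:
\begin{itemize}
\item for each $0\le i\le m$, a block $A_i$ of size $a_i$;
\item for each $T$ and $i\in T^+$, a block $W_{T,i}$ of size $h(T)+1-a_i$;
\item for each $T$, a block $Z_T$ of size $k-h(T)-3$.
\end{itemize}
These blocks are all non-empty, because $h$ is loopless and monotone and $h(T)\le\sum_{i=1}^m a_i\le k-4$. Let $J$ consist of two further positions and let $\Pi:=\Pi_0\cup J$. We define
\[
A_T:=\bigcup_{i\in T^+}A_i,\qquad F_{T,i}:=A_i\cup W_{T,i},\qquad K_{T,i}:=F_{T,i}\cup Z_T\cup J.
\]
Note that $|F_{T,i}|=h(T)+1$ and $|K_{T,i}|=k$, and that every position lies in some $K_{T,i}$.

\begin{definition}\label{def:P}
For $U,U'\sub\Pi$, we say that $z\in\{0,1\}^\Pi$ obeys the \textbf{rule} $U\to U'$ if $z_U=\one$ implies $z_{U'}=\one$. Let $P$ be the set of all $z\in\{0,1\}^\Pi\sm\{\one\}$ which obey the following rules for all $T$ and $i\in T^+$:
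\begin{enumerate}[label=(R\arabic*)]
\item $F_{T,i}\to A_T$ and $A_T\to F_{T,i}$;\label{R1}
\item $F_{T,i}\cup Z_T\to\Pi_0$.\label{R2}
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:Horn}
The predicate $P$ is Horn, and each of its rules $U\to U'$ has $|U|\le k-2$.
\end{observation}

Indeed, each rule is a conjunction of clauses with one positive literal, and $z\ne\one$ is a clause with none. For the second part, we have $|F_{T,i}\cup Z_T|=k-2$ and $|A_T|\le k-3$.

The positions in $J$ occur in no rule. Their purpose is to make the constraints whose witnesses break a rule negligible in number. This is a version of the device used in~\cite{BG,BGJLW} to pass from conditional to ordinary non-redundancy.

\subsection{Building Large Instances}

\begin{proposition}\label{prop:lower}
Suppose that $h$ is almost entropic, let $\theta>0$, and let $q$ be as in Lemma~\ref{lem:types}. Put $L:=\lceil q^{1+2\theta}\rceil$. Then there is a non-redundant instance for $P$ with at least $q^{k-\theta}$ constraints in which at most $L$ variables occur at each position.
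\end{proposition}

\begin{proof}
Let $\cY$ be the set given by Lemma~\ref{lem:types}. Let $\Omega$ be the set of tuples $\omega=(x_0,x_1,\ldots,x_m,y)$ with
\[
x_0\in[q],\qquad (x_1,\ldots,x_m)\in\cY,\qquad y\in\big[q^{k-h([m])-3}\big],
\]
so that $|\Omega|\ge q^{k-2-\theta}$. By Lemma~\ref{lem:types}, the following hold as $\omega$ ranges over $\Omega$:
\begin{itemize}
\item each $x_i$ takes at most $q^{|A_i|+2\theta}$ values;
\item for $i\in T^+$, once $x_i$ is fixed, $x_{T^+}$ takes at most $q^{|W_{T,i}|+2\theta}$ values;
\item once $x_{T^+}$ is fixed, $\omega$ takes at most $q^{|Z_T|+2\theta}$ values.
\end{itemize}
Every block $B$ is non-empty, so $q^{|B|+2\theta}\le L^{|B|}$. In each case we can therefore label the possible values injectively by elements of $[L]^B$, where $B$ is the corresponding block. Writing these labels in their blocks gives a map $\phi:\Omega\to[L]^{\Pi_0}$. Here $\phi(\omega)_{A_i}$ is the label of $x_i$, while $\phi(\omega)_{W_{T,i}}$ is the label of $x_{T^+}$ among the extensions of $x_i$, and $\phi(\omega)_{Z_T}$ is the label of $\omega$ among the extensions of $x_{T^+}$. For $\omega,\omega'\in\Omega$ and $i\in T^+$, we then have
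\begin{equation}\label{eq:agree1}
\phi(\omega)_{F_{T,i}}=\phi(\omega')_{F_{T,i}}\iff x_{T^+}=x'_{T^+}\iff \phi(\omega)_{A_T}=\phi(\omega')_{A_T},
\end{equation}
and
\begin{equation}\label{eq:agree2}
\phi(\omega)_{F_{T,i}\cup Z_T}=\phi(\omega')_{F_{T,i}\cup Z_T}\implies\omega=\omega'.
\end{equation}
In particular $\phi$ is injective, so $C:=\phi(\Omega)\times[q]^J\sub[L]^\Pi$ has size at least $q^{k-\theta}$.

Our instance has variable set $\Pi\times[L]$, and for each $w\in C$ it has a constraint $e(w)$ whose variable at position $p$ is $(p,w_p)$. Let $\sigma_w$ assign $1$ to the variables of $e(w)$ and $0$ to all others. Then $\sigma_w(e(w'))$ is the indicator vector of the positions at which $w$ and $w'$ agree. This vector obeys \ref{R1} by \eqref{eq:agree1} and \ref{R2} by \eqref{eq:agree2}, and it equals $\one$ exactly when $w'=w$. Hence $\sigma_w$ is a witness for $e(w)$.
\end{proof}

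\subsection{Recovering an Entropy Function}

The constraints built above all have witnesses of the following special form.

\begin{definition}
We say that a non-empty instance $E$ is \textbf{pure} if every $e\in E$ has a witness $\sigma_e$ for $P$ with $\sigma_e(e)=\one$.
\end{definition}

Given a pure instance $E$, we fix such witnesses and define for each $f\in E$ the set
\[
V_T(f):=\{e\in E:\ \sigma_e(f)_{A_T}=\one\}.
\]

\begin{lemma}\label{lem:V}
If $E$ is pure, then the following hold for all $T$ and $i\in T^+$.
\begin{enumerate}[label=(\roman*)]
\item The set $V_T(f)$ is a function of $f_{A_T}$, and it is also a function of $f_{F_{T,i}}$.
\item A constraint $f\in E$ is determined by $V_T(f)$ together with $f_{Z_T\cup J}$. In particular, $f$ is determined by $f_{K_{T,i}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $e,f\in E$ we have $\sigma_e(f)\in P\cup\{\one\}$, so $\sigma_e(f)$ obeys every rule. The first half of (i) is immediate from the definition. By \ref{R1} we also have $V_T(f)=\{e\in E:\sigma_e(f)_{F_{T,i}}=\one\}$, which gives the second half.

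For (ii), suppose that $V_T(f)=V_T(e)$ and $f_{Z_T\cup J}=e_{Z_T\cup J}$. Since $\sigma_e(e)=\one$, we have $e\in V_T(e)=V_T(f)$, and it follows that $\sigma_e(f)$ is $1$ on $A_T\cup Z_T\cup J$. By \ref{R1} it is $1$ on $F_{T,i}$, and then by \ref{R2} it is $1$ on $\Pi_0$. Thus $\sigma_e(f)=\one\notin P$, which forces $f=e$. The last sentence of (ii) now follows from (i).
\end{proof}

We can now prove the key step of the paper.

\begin{proposition}\label{prop:entropy}
Let $f$ be a uniformly random constraint of a pure instance. Suppose that, for entropy in some base greater than $1$, we have $H(f_p)\le1$ for all $p\in\Pi$ and $H(f)\ge k-\eta$ for some $\eta\ge0$. Then $d(h)\le(m+2)\eta$.
\end{proposition}

\begin{proof}
Write $V_T:=V_T(f)$ and $X_i:=f_{A_i}$ for $0\le i\le m$. By subadditivity, $H(f_U)\le|U|$ for all $U\sub\Pi$. Lemma~\ref{lem:V}(ii) gives $H(f)\le H(V_T)+|Z_T|+2$, and Lemma~\ref{lem:V}(i) gives $H(V_T)\le|F_{T,0}|$. Hence
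\begin{equation}\label{eq:V}
h(T)+1-\eta\le H(V_T)\le h(T)+1.
\end{equation}
For $i\in T^+$, both $X_i$ and $V_T$ are functions of $f_{F_{T,i}}$, so by \eqref{eq:V},
\[
H(X_i\mid V_T)\le H(f_{F_{T,i}}\mid V_T)=H(f_{F_{T,i}})-H(V_T)\le\eta.
\]
As $V_T$ is also a function of $X_{T^+}=f_{A_T}$, we obtain
\begin{equation}\label{eq:X}
h(T)+1-\eta\le H(X_{T^+})\le H(V_T)+\sum_{i\in T^+}H(X_i\mid V_T)\le h(T)+1+(m+1)\eta.
\end{equation}
Next, we have $H(V_T)\le H(f_{F_{T,0}})\le H(X_0)+h(T)$. Together with \eqref{eq:V} and $|A_0|=1$, this gives $1-\eta\le H(X_0)\le1$. Subtracting this from \eqref{eq:X} shows that
\[
h(T)-\eta\le H(X_T\mid X_0)\le h(T)+(m+2)\eta
\]
for every non-empty $T\sub[m]$. Both functions vanish on the empty set, so the result follows from Observation~\ref{obs:conditional}.
\end{proof}

\subsection{Bounding All Instances}

For the purposes of the next section, we bound instances in terms of their projections rather than their number of variables. We say that $E$ is \textbf{$(s,n)$-bounded} if $|\{e_U:e\in E\}|\le n$ for every $U\sub\Pi$ of size $s$. Every instance on $n$ variables is $(1,n)$-bounded. In what follows, implied constants may depend on $h,k,s$, and we put
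\[
\gamma:=\min\left\{1,\ \frac{d(h)}{(m+2)(ks+1)}\right\}.
\]

\begin{proposition}\label{prop:upper}
If $1\le s<k$ and $n\ge2$, then every $(s,n)$-bounded instance $E$ which is non-redundant for $P$ has $O(n^{(k-\gamma)/s})$ constraints.
\end{proposition}

\begin{proof}
We measure entropy in base $n^{1/s}$. Any random element $f$ of $E$ has $H(f_U)\le s$ whenever $|U|=s$, so by Lemma~\ref{lem:Han},
\begin{equation}\label{eq:Han}
H(f_K)\le|K|\qquad\text{for all }K\sub\Pi\text{ with }|K|\ge s.
\end{equation}
Fix a witness $\sigma_e$ for each $e\in E$. Since $\sigma_e(e)\notin P$, this tuple either breaks a rule or equals $\one$.

First fix a rule $U\to U'$ and a position $p\in U'$. Let $E'$ be the set of $e\in E$ for which $\sigma_e(e)$ is $1$ on $U$ and $0$ at $p$. By Observation~\ref{obs:Horn}, there is a set $K\supseteq U\cup\{p\}$ of exactly $k-1\ge s$ positions. If $e\in E'$, then $\sigma_e$ violates every constraint that agrees with $e$ on $K$, so the elements of $E'$ have distinct restrictions to $K$. If $E'$ is non-empty, applying \eqref{eq:Han} to a uniformly random element of $E'$ gives $|E'|\le n^{(k-1)/s}$. Summing over the $O(1)$ choices of the rule and of $p$, we find that $O(n^{(k-1)/s})$ constraints break a rule under their witnesses.

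Let $E_0$ be the set of remaining constraints. We may assume that $E_0$ is non-empty, in which case it is pure. Let $f$ be a uniformly random element of $E_0$, and define $\eta$ by $H(f)=k-\eta$, so that $|E_0|=n^{(k-\eta)/s}$. It suffices to show that $\eta\ge\gamma$.

Let $p\in\Pi$, and choose a set $K=K_{T,i}$ containing $p$. By Lemma~\ref{lem:V}(ii) we have $H(f_K)=k-\eta$, so $\eta\ge0$ by \eqref{eq:Han}. Using \eqref{eq:Han} again, every $p'\in K$ satisfies
\[
H(f_{p'}\mid f_{K\sm\{p'\}})\ge (k-\eta)-(k-1)=1-\eta.
\]
Now take $U\sub K$ of size $s$ with $p\in U$, and apply the chain rule to $f_U$ starting with $f_p$. Since conditioning does not increase entropy, we get
\[
s\ge H(f_U)\ge H(f_p)+(s-1)(1-\eta).
\]
Thus $H(f_p)\le1+s\eta$ for every $p\in\Pi$.

We now change the base so that all entropies are divided by $1+s\eta$. In the new base each $f_p$ has entropy at most $1$, while $f$ has entropy
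\[
\frac{k-\eta}{1+s\eta}=k-\frac{(ks+1)\eta}{1+s\eta}\ge k-(ks+1)\eta.
\]
Proposition~\ref{prop:entropy} then gives $d(h)\le(m+2)(ks+1)\eta$, so $\eta\ge\gamma$ as desired.
\end{proof}

\section{Rational Exponents}\label{sec:rational}

\subsection{Rescaling the Predicate}

To divide the exponent by $s$, we let one variable stand for an $s$-tuple of Boolean variables. The same idea underlies the proof of Theorem~\ref{thm:rational} in~\cite{BGJLW}. Fix an ordering of $\Pi$, so that $\{0,1\}^U$ is identified with $\{0,1\}^s$ whenever $|U|=s$.

\begin{definition}
The \textbf{lift} of $z\in\{0,1\}^\Pi$ is the tuple $(z_U)_U$, where $U$ ranges over the $s$-element subsets of $\Pi$. We let $P^{(s)}$ be the predicate over the domain $\{0,1\}^s$ which consists of the lifts of the elements of $P$.
\end{definition}

Note that $P^{(1)}=P$.

\begin{lemma}\label{lem:lift}
The following hold.
\begin{enumerate}[label=(\roman*)]
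\item If $E$ is non-redundant for $P$ and at most $L$ variables occur at each position, then we have $\NRD\big(P^{(s)},\binom{|\Pi|}{s}L^s\big)\ge|E|$.
\item For every $n$, there is an $(s,n)$-bounded instance which is non-redundant for $P$ and has at least $\NRD(P^{(s)},n)-O(n)$ constraints.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace each $f\in E$ by the constraint $\hat f$ whose variable at position $U$ is the pair $(U,f_U)$. This uses at most $\binom{|\Pi|}{s}L^s$ variables. Given a witness $\sigma_e$ for $e$, the assignment $(U,f_U)\mapsto\sigma_e(f_U)$ sends $\hat f$ to the lift of $\sigma_e(f)$. It is therefore a witness for $\hat e$.

For (ii), take a largest non-redundant instance for $P^{(s)}$ on $n$ variables, with witnesses $\sigma_e$. Suppose that $\sigma_e(e)$ is not the lift of any element of $\{0,1\}^\Pi$. Then there are positions $U,U'$ and an element $p\in U\cap U'$ such that the entries of $\sigma_e(e)$ at $U$ and $U'$ give different bits to $p$. Fix $(U,U',p)$, and consider the bipartite multigraph on two copies of $[n]$ which has an edge from $e_U$ to $e_{U'}$ for each such $e$. The bit given to $p$ by $\sigma_e$ defines a two-coloring of the vertices in which the edge $e$ has ends of different colors and no other edge does. Thus no edge lies in a cycle, and the multigraph has fewer than $2n$ edges. After discarding $O(n)$ constraints, we are left with a set $E^*$ such that $\sigma_e(f)$ is the lift of some $z(e,f)\in\{0,1\}^\Pi$ for all $e,f\in E^*$. Note that $z(e,f)\in P$ if and only if $f\ne e$.

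For $p\in\Pi$, let $\sim_p$ be the equivalence relation on $E^*$ generated by the pairs of constraints that have the same variable at some position $U\ni p$. Let $[f]_p$ be the class of $f$, and let $\bar f$ be the constraint whose variable at each $p\in\Pi$ is $(p,[f]_p)$. If $f$ and $f'$ have the same variable at a position $U\ni p$, then $z(e,f)_p=z(e,f')_p$. Hence
\[
\bar\sigma_e(p,[f]_p):=z(e,f)_p
\]
is a well-defined assignment, and it satisfies $\bar\sigma_e(\bar f)=z(e,f)$. It follows that the constraints $\bar f$ with $f\in E^*$ are distinct and form a non-redundant instance for $P$. Finally, if $|U|=s$, then the restriction of $\bar f$ to $U$ is determined by the variable of $f$ at position $U$. It therefore takes at most $n$ values.
\end{proof}

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $R:=P^{(s)}$, which can clearly be computed from $h,k,s$. Part (c) follows from Observation~\ref{obs:Horn}. Since $(k-\gamma)/s\ge1$, Lemma~\ref{lem:lift}(ii) and Proposition~\ref{prop:upper} give
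\begin{equation}\label{eq:final}
\NRD(R,n)=O(n^{(k-\gamma)/s}).
\end{equation}
If $h$ is not almost entropic, then $\gamma>0$, which proves (b).

Now suppose that $h$ is almost entropic, and fix $\theta\in(0,1)$. Given a large integer $n$, let $q$ be the largest power of the integer $q_0$ from Lemma~\ref{lem:types} such that $\binom{|\Pi|}{s}\lceil q^{1+2\theta}\rceil^s\le n$. Then $q=\Omega_\theta(n^{1/(s(1+2\theta))})$. By Proposition~\ref{prop:lower} and Lemma~\ref{lem:lift}(i),
\[
\NRD(R,n)\ge q^{k-\theta}=\Omega_\theta\Big(n^{\frac{k-\theta}{s(1+2\theta)}}\Big).
\]
As $\theta$ was arbitrary, we have $\NRD(R,n)\ge n^{k/s-o(1)}$. Together with \eqref{eq:final}, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Horn} and~\ref{thm:fixed}]
We show that an algorithm for either promise problem would decide whether a given function $h:2^{[m]}\to\mathbb{Z}_{\ge0}$ is almost entropic, contradicting Theorem~\ref{thm:Yashfe}.

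First check whether $h$ is a polymatroid. If it is not, then it is not almost entropic. If $h(\{i\})=0$ for some $i$, then $h(T)=h(T\sm\{i\})$ for all $T$. In this case $h$ is almost entropic if and only if its restriction to the subsets of $[m]\sm\{i\}$ is, as we may take $X_i$ to be constant. We delete all such elements $i$. If no element remains, then $h=0$ is entropic. We may therefore assume that $h$ is loopless.

Let $j:=4+\sum_i h(\{i\})$. For Theorem~\ref{thm:Horn} we take $k=j$ and $s=1$. For Theorem~\ref{thm:fixed} we write $\kappa=u/v$ with integers $u>v\ge1$ and take $k=ju$ and $s=jv$. In both cases, Theorem~\ref{thm:reduction} computes a predicate of the required kind which satisfies the promise, and which has exponent $k/s$ if and only if $h$ is almost entropic.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:fixed} covers every exponent from Theorem~\ref{thm:rational} except for $\kappa=1$. Our method cannot reach this value, since it detects a failure to be almost entropic through a drop in the exponent, and Lemma~\ref{lem:lift} loses a linear term.

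\begin{question}
Is it decidable whether a given predicate satisfies $\NRD(R,n)\le n^{1+o(1)}$?
\end{question}

The arity in Theorem~\ref{thm:Horn} is necessarily unbounded, as there are only finitely many Boolean predicates of each arity. Two other restrictions are not ruled out by this observation.

\begin{question}
Does Theorem~\ref{thm:Horn} hold for some fixed integer $k$? Does Theorem~\ref{thm:fixed} hold for some $\kappa$ when the arity is fixed?
\end{question}

Finally, our results do not settle whether every exponent is rational. When $h$ is not almost entropic we obtain a power saving, but we do not determine its size.

\begin{question}
Is there a predicate with an irrational exponent?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCK} C.~Bessiere, C.~Carbonnel, and G.~Katsirelos, \emph{Chain length and CSPs learnable with few queries}, Proceedings of AAAI, 2020.

\bibitem{BG} J.~Brakensiek and V.~Guruswami, \emph{Redundancy is all you need}, Proceedings of STOC, 2025.

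\bibitem{BGJLW} J.~Brakensiek, V.~Guruswami, B.~M.~P.~Jansen, V.~Lagerkvist, and M.~Wahlstr\"om, \emph{The richness of CSP non-redundancy}, arXiv preprint, 2025.

\bibitem{BZ} S.~Butti and S.~\v{Z}ivn\'y, \emph{Sparsification of binary CSPs}, SIAM J. Discrete Math. \textbf{34} (2020).

\bibitem{Car} C.~Carbonnel, \emph{On redundancy in constraint satisfaction problems}, Proceedings of CP, 2022.

\bibitem{CY} T.~H.~Chan and R.~W.~Yeung, \emph{On a relation between information inequalities and group theory}, IEEE Trans. Inform. Theory \textbf{48} (2002).

\bibitem{CJP} H.~Chen, B.~M.~P.~Jansen, and A.~Pieterse, \emph{Best-case and worst-case sparsifiability of Boolean CSPs}, Algorithmica \textbf{82} (2020).

\bibitem{FK} A.~Filtser and R.~Krauthgamer, \emph{Sparsification of two-variable valued constraint satisfaction problems}, SIAM J. Discrete Math. \textbf{31} (2017).

\bibitem{GT} T.~Gogacz and S.~Toru\'nczyk, \emph{Entropy bounds for conjunctive queries with functional dependencies}, Proceedings of ICDT, 2017.

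\bibitem{Han} T.~S.~Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations}, Information and Control \textbf{36} (1978).

\bibitem{KPS} S.~Khanna, A.~Putterman, and M.~Sudan, \emph{Efficient algorithms and new characterizations for CSP sparsification}, Proceedings of STOC, 2025.

\bibitem{KK} D.~Kogan and R.~Krauthgamer, \emph{Sketching cuts in graphs and hypergraphs}, Proceedings of ITCS, 2015.

\bibitem{Yas} G.~Yashfe, \emph{On the recognition problem for limits of entropy polymatroids}, arXiv preprint, 2025.

\bibitem{ZY} Z.~Zhang and R.~W.~Yeung, \emph{A non-Shannon-type conditional inequality of information quantities}, IEEE Trans. Inform. Theory \textbf{43} (1997).

\end{thebibliography}

\end{document}
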